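# Exact velocity statistics of a correlated scalar granular gas in the quasi-elastic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional inelastic lattice gas with kinematic constraint is studied for weak inelasticity, without any closure assumption. We prove that it obeys a closed kinetic equation, also for spatially varying states, and identify all its local correlations. Molecular chaos fails: velocities $v$ and $w$ collide at the rate $2|F(v)-F(w)|$, where $F$ is the local distribution function. For homogeneous cooling we obtain sharp bounds on the cooling rate and, in closed form, the only scaling distribution without Dirac masses. Every other distribution contains such masses after a finite time. A Gaussian develops two humps, and a class of distributions containing the uniform one converges exponentially, after rescaling, to two Dirac peaks.

## I. Introduction

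In 2001 Baldassarri, Marini Bettolo Marconi and Puglisi [1] compared two minimal models of a cooling granular gas. In the first, any two particles may collide. They found its scaling distribution exactly, $2/[\pi(1+v^2)^2]$, and observed that it bears little resemblance to the two-humped distribution of nearly elastic hard rods. In the second, the velocities sit on a chain and two neighbours collide only if they are approaching. Simulations of this model did show the two humps, which were attributed to velocity correlations.

The mean-field model is now well understood. Convergence to its profile has been proved in weak and strong norms [2,3], and uniqueness of the profile has been extended to collision rates that grow slowly with the relative speed [4]. These results start from a Boltzmann equation, in which correlations are absent. To our knowledge, the velocity distribution of the constrained lattice gas has been accessible only through simulations or closure assumptions.

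Here we determine that distribution exactly in the quasi-elastic regime, where the humps were observed. We first recall the model and what is known about it. We then treat the elastic chain, whose stationary correlations are explicit. Next we prove that the weakly inelastic chain inherits these correlations and follows a closed kinetic equation. Finally we use this equation to describe homogeneous cooling.

## II. Inelastic lattice gas

Each site $i\in\mathbb Z$ carries a velocity $v_i$. Each bond has an independent Poisson clock of rate one, so that the time $\tau$ is that of Ref. [1]. When the clock of $(i,i+1)$ rings and $v_i>v_{i+1}$, the velocities become

$$v_i'=v_{i+1}+\epsilon(v_i-v_{i+1}),\qquad v_{i+1}'=v_i-\epsilon(v_i-v_{i+1}). \tag{1}$$

Here $\epsilon=(1-r)/2$ and $r\in[0,1]$ is the restitution coefficient. If $v_i\le v_{i+1}$ nothing happens, which is the kinematic constraint.

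Up to any finite time, the bonds that have not rung cut the line into blocks whose lengths have geometric tails. Within a block every velocity is a convex combination of the initial ones. This defines the process and justifies differentiating the averages used below.

Without the constraint the pair correlations obey closed equations [5], but with it they do not. Ostojic, Panja and Nienhuis [6] described the late shocks of the constrained model by simulations and a mean-field argument. Closest to our work is that of Baldassarri, Puglisi and Prados [7], who studied lengths and times of order $1/\epsilon$. They obtained hydrodynamic equations by assuming that neighbouring velocities are independent and Gaussian, and left open how to go beyond this assumption.

For hard rods, the quasi-elastic kinetic equation of Refs. [8,9] reads, in suitable units,

$$\partial_s f+\partial_x(vf)=\partial_v\Big[f(v)\int |v-w|\,(v-w)f(w)\,dw\Big]. \tag{2}$$

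Its homogeneous solutions approach two Dirac peaks after rescaling [9]. We seek the counterpart of Eq. (2) for the lattice, in the variables $s=\epsilon\tau$ and $x\simeq\epsilon i$.

It is convenient to describe a velocity distribution by its quantile function $V(u)$, $0<u<1$, the inverse of $F$. Let $\mathbb T$ be a circle of any fixed length, with normalised measure, and let $H=L^2(\mathbb T\times(0,1))$, with scalar product $(\cdot,\cdot)$. Let $K\subset H$ be the closed convex cone of functions nondecreasing in $u$. Given $V_0\in K$ with $\partial_xV_0\in H$, we start from

$$v_i(0)=V_0(x_i,\xi_i),\qquad x_i=X+\epsilon i, \tag{3}$$

where the $\xi_i$ are uniform on $(0,1)$, $X$ is uniform on $\mathbb T$, and all are independent. The random phase $X$ makes the ensemble translation invariant. If $V_0$ does not depend on $x$, Eq. (3) describes independent velocities with an arbitrary common law of finite variance. Collisions dissipate energy, so $\langle v_i^2\rangle\le\|V_0\|^2$ at all times.

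## III. Elastic lattice gas

For $\epsilon=0$, a ring of the bond $b$ sorts its two velocities in increasing order. Call this map $S_b$. The resulting dynamics is the multi-type totally asymmetric exclusion process. For each threshold $a$, the variables $\mathbf 1\{v_i>a\}$ form an ordinary exclusion process, for which Bernoulli product measures are stationary.

We use two results of Amir, Angel and Valkó [10, Theorems 1.5 and 1.7], after the change of variable $U\to(1-U)/2$. The sorting dynamics has a stationary law $\Pi$ on $[0,1]^{\mathbb Z}$ that has uniform marginals and is invariant and ergodic under translations. Under $\Pi$, a pair that is allowed to collide has the density

$$\Pi(U_0\in du,\;U_1\in du')=2(u-u')\,du\,du',\qquad u>u'. \tag{4}$$

Independent variables would have density 1. From now on $U(\tau)$ denotes this stationary process. It is driven by the same clocks as $v$, and $U(0)$ is independent of $X$ and the $\xi_i$.

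We need an ordering property, whose proof adapts Liggett's coupling argument [11]. Consider a random triple $(Y,v,U)$, where $Y$ is an auxiliary variable and $U$ has law $\Pi$. Suppose that its law is invariant under translations of $(v,U)$, and that

$$\sum_b\big\langle g(S_bv,S_bU)-g(v,U)\big\rangle=0 \tag{5}$$

for every bounded Lipschitz function $g$ of finitely many sites. Then there is a random nondecreasing function $Q$ such that

$$v_i=Q(U_i)\ \text{ for all } i,\qquad (Y,Q)\ \text{is independent of } U. \tag{6}$$

To prove this, note that Eq. (5) equates two finite measures, so it holds for bounded Borel $g$. In particular, if a local event has probability zero, so has its preimage under each $S_b$.

Fix two thresholds $a,a'$ and put $\eta_i=\mathbf 1\{v_i>a\}$, $\zeta_i=\mathbf 1\{U_i>a'\}$. Call $i$ a discrepancy, of sign $\eta_i-\zeta_i$, if $\eta_i\ne\zeta_i$. Sorting the bond $(0,1)$ lowers $|\eta_0-\zeta_0|+|\eta_1-\zeta_1|$ by 2 if its sites are opposite discrepancies, and leaves it unchanged otherwise. Equation (5) with $g=|\eta_0-\zeta_0|$, together with translation invariance, therefore excludes adjacent opposite discrepancies.

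Suppose they are excluded at all distances below $n$, and consider opposite discrepancies at $0$ and $n$. Almost surely each site between them has $\eta=\zeta$. If all these sites are occupied, sorting $(n-1,n)$ brings the discrepancies closer. Otherwise let $k$ be the first empty one. Sorting $(k-1,k),\dots,(0,1)$ in this order again brings them closer. Hence distance $n$ is excluded too.

Taking all rational thresholds, we find that $U_i<U_j$ implies $v_i\le v_j$. The $U_j$ are dense in $(0,1)$, so $Q(u)=\sup\{v_j:U_j<u\}$ is finite and $Q(U_i)\le v_i\le Q(U_i+)$. The pair $(Y,Q)$ is unchanged by translations, so the ergodicity of $\Pi$ makes it independent of $U$. Since $U_i$ is uniform, it almost surely misses the countably many jumps of $Q$. This proves Eq. (6).

As a first consequence, an elastic gas $v^{\rm el}$ started from independent velocities with quantile function $V_0\in L^2(0,1)$ satisfies

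$$\lim_{T\to\infty}\frac1T\int_0^T\big\langle[v^{\rm el}_0(\tau)-V_0(U_0(\tau))]^2\big\rangle\,d\tau=0. \tag{7}$$

Indeed, any limit point of the time-averaged law of $(v^{\rm el},U)$ obeys Eq. (5), and hence Eq. (6). For each $a$ that is not an atom of the initial law, the variables $\mathbf 1\{v_i^{\rm el}>a\}$ remain independent with their initial mean. The ergodic theorem then forces $Q=V_0$. The laws of $v^{\rm el}_0$ and $U_0$ are both fixed, so weak convergence suffices to give Eq. (7).

## IV. Quasi-elastic kinetic equation

Define

$$LV(u)=2\int_0^1|u-u'|\,[V(u)-V(u')]\,du',\qquad A=(2u-1)\partial_x+L. \tag{8}$$

The operator $L$ is bounded, symmetric and nonnegative. The kinetic equation is $\partial_sV+AV=0$, constrained so that $V$ remains a quantile function. Precisely, we require $V(s)\in K$, $V(0)=V_0$, with $\partial_sV$ and $\partial_xV$ bounded in $H$, and

$$(\partial_sV+AV,\;W-V)\ge0\qquad\text{for all } W\in K \text{ and almost all } s. \tag{9}$$

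Without $L$, this is Brenier's level-set formulation of a scalar conservation law [12].

Equation (9) has exactly one solution, by the standard argument for monotone operators [13]. Uniqueness follows by adding the inequalities for two solutions and using $(AW,W)\ge0$. For existence, let $\pi_K$ be the projection on $K$ and solve

$$\partial_sV_n+AV_n+N_n=0,\qquad N_n=n(V_n-\pi_KV_n).$$

This flow is a contraction, fixes $0$, and commutes with translations in $x$ and $s$. Therefore $\|V_n\|\le\|V_0\|$, $\|\partial_xV_n\|\le\|\partial_xV_0\|$ and $\|\partial_sV_n\|\le\|AV_0\|$, so $N_n$ is bounded. The inequality $(N_n,W-\pi_KV_n)\le0$, valid for $W\in K$, gives

$$\frac{d}{ds}\|V_n-V_m\|^2\le-2\Big(N_n-N_m,\frac{N_n}{n}-\frac{N_m}{m}\Big)\le C\Big(\frac1n+\frac1m\Big).$$

Thus $V_n$ converges, its limit lies in $K$, and the same inequality yields Eq. (9).

To return to the velocity variable, take $W=V\pm h\,\psi(x)\varphi'(V)$, with $\psi$ and $\varphi''$ bounded and $h$ small. This gives $(\partial_sV+AV,\psi\varphi'(V))=0$, which is the weak form of

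$$\partial_sf+\partial_x\big[(2F-1)f\big]=\partial_v\Big[f(v)\int 2|F(v)-F(w)|\,(v-w)f(w)\,dw\Big]. \tag{10}$$

At a Dirac mass, $F$ is understood as the midpoint of its jump. Equation (10) is the hard-rod equation (2), with the speed $v$ replaced by $2F(v)-1$ both in the transport term and in the collision frequency.

Our main result is that, *for the initial states (3) and every $s>0$,*

$$\boxed{\ \lim_{\epsilon\to0}\Big\langle\big[v_i(s/\epsilon)-V\big(x_i,U_i(s/\epsilon),s\big)\big]^2\Big\rangle=0.\ } \tag{11}$$

Thus the one-site distribution converges to the solution $f$, together with its energy. The joint law of any finite set of sites converges to the image of $\Pi$ under $V$. No smoothness in $u$ is needed, so the result holds through the formation of Dirac masses.

The proof compares $v$ with a coupled stationary process, an idea used for one conservation law by Rezakhanlou [14]. We work with the mean square distance

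$$D(\tau)=\big\langle[v_0-V(X,U_0,\epsilon\tau)]^2\big\rangle .$$

*One collision.* Put $w_i=V(X,U_i,s)$ for $i=0,1$, and let $p=v_0-v_1$, $q=w_0-w_1$. Write $p^\pm=\max(\pm p,0)$. A ring of $(0,1)$ conserves $v_0+v_1$ and $w_0+w_1$. It sends $p$ to $-|p|+2\epsilon p^+$ and, because $V$ is monotone, $q$ to $-|q|$. The change in $(v_0-w_0)^2+(v_1-w_1)^2$ is therefore

$$-2(pq)^-+2\epsilon p^+(|q|-p)+2\epsilon^2(p^+)^2\;\le\;-2\epsilon\,q^+(p-q)+2\epsilon^2p^2 . \tag{12}$$

For the inequality we used $|q|=q+2q^-$, then $2\epsilon p^+q^-\le(pq)^-$, and finally $(p^+-q^+)(p-q)\ge0$.

*Evolution of $D$.* By translation invariance, the collisional part of $dD/d\tau$ is the mean change of the squared errors at sites $0$ and $1$ when $(0,1)$ rings. The error at site 1 is

$$v_1-V(X+\epsilon,U_1,s)=v_1-w_1-\epsilon\,\partial^\epsilon V(U_1),$$

where $\partial^\epsilon V$ is the difference quotient in $x$. We suppress the arguments $X,s$. This quotient is bounded in $H$ and converges to $\partial_xV$ in $L^2(0,s_0;H)$ for any $s_0$.

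The ring sends $U_1$ to $U_0\vee U_1$, the larger of the two. It sends $w_1$ to $w_0\vee w_1$ and $v_1$ to $v_0\vee v_1-\epsilon p^+$. Expanding the square and using Eq. (12), we obtain, for fixed $T$ and $s_0>0$,

$$D(s_0/\epsilon)\le D(T)-2\int_0^{s_0}\langle\Gamma\rangle\,ds+o(1), \tag{13}$$

where the fields are taken at time $s/\epsilon$ and

$$\begin{aligned}\Gamma={}&(v_0-w_0)\,\partial_sV(U_0)+q^+(p-q)\\&+(v_0\vee v_1-w_0\vee w_1)\,\partial_xV(U_0\vee U_1)-(v_1-w_1)\,\partial_xV(U_1).\end{aligned}\tag{14}$$

The discarded terms are controlled by the Cauchy–Schwarz inequality and the energy bound. For the same reason $\langle|\Gamma|\rangle$ is bounded, which allowed us to replace the lower limit $\epsilon T$ by $0$.

*Passage to the limit.* Choose $s$ uniformly in $[0,s_0]$ and consider the law of $(s,X,v(s/\epsilon),U(s/\epsilon))$. These laws are tight. Take any convergent subsequence as $\epsilon\to0$. A lattice translation moves $X$ by $\epsilon$, so the limit is invariant under translations of $(v,U)$ alone.

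For a bounded Lipschitz local function $g$, the time average of $d\langle g\rangle/d\tau$ over $[0,s_0/\epsilon]$ is $O(\epsilon)$. Moreover, the rule (1) differs from sorting by at most $\epsilon|v_i-v_{i+1}|$. The limit thus satisfies Eq. (5), and Eq. (6) applies with $Y=(s,X)$.

The mean of $\Gamma$ converges along the subsequence. Each of its terms is either an integrable function of $(s,X,U)$, or a square-integrable one multiplied by $v_0$, $v_1$ or $v_0\vee v_1$. The law of $(s,X,U)$ does not depend on $\epsilon$, so these functions can be approximated by bounded continuous ones, uniformly in $\epsilon$. The energy bound then gives uniform integrability.

Now insert $v_i=Q(U_i)$ and average over $U$ at fixed $(s,X,Q)$. The first term of Eq. (14) gives $\int(Q-V)\,\partial_sV\,du$. The rest vanishes unless $U_0>U_1$, so only Eq. (4) is needed. The second term gives $\int(Q-V)\,LV\,du$. With $\chi=(Q-V)\partial_xV$, the last two give

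$$\iint_{u>u'}2(u-u')[\chi(u)-\chi(u')]\,du\,du'=\int_0^1(2u-1)\chi(u)\,du .$$

The sum is affine in $Q$. Let $\bar Q$ be the conditional mean of $Q$ given $(s,X)$, which belongs to $K$ for almost every $s$. By Eq. (9),

$$\int_0^{s_0}\langle\Gamma\rangle\,ds\;\longrightarrow\;\int_0^{s_0}(\partial_sV+AV,\;\bar Q-V)\,ds\;\ge\;0 .$$

Since the subsequence was arbitrary, $\limsup D(s_0/\epsilon)\le\limsup D(T)$.

*Initial layer.* Up to the fixed time $T$, the origin feels only one finite block and finitely many rings, whose numbers have all moments. The collision maps are contractions in $\ell^2$ and converge to sorting. Also $V_0(X+\epsilon i,\xi_i)\to V_0(X,\xi_i)$ in mean square. Hence

$$D(T)\to\big\langle[v_0^{\rm el}(T)-V_0(X,U_0(T))]^2\big\rangle,$$

where $v^{\rm el}$ starts from $V_0(X,\xi_i)$. Apply Eq. (7) at fixed $X$ and use dominated convergence. The infimum of the right-hand side over $T$ is then zero, which completes the proof of Eq. (11).

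## V. Homogeneous cooling

Let $V_0$ be nonconstant and independent of $x$. Then $V$ is independent of $x$, and its mean is conserved. We set the mean to zero. Molecular chaos, that is, density 1 in Eq. (4), would give $\partial_sV=-V$ and a distribution of fixed shape. Every change of shape found below is therefore due to correlations.

A Dirac mass of $f$ is a plateau of $V$. Let $P_V$ replace a function by its mean on each plateau and leave it unchanged elsewhere. Equation (9) is equivalent to $V\in K$ and

$$\partial_sV=-P_VLV\quad\text{for almost all } s, \tag{15}$$

a form familiar from sticky particles [15].

Indeed, testing with $\varphi'(V)$ gives $P_V(\partial_sV+LV)=0$. Where $V$ is differentiable in $s$, the monotonicity of both $V(s+h)$ and $V(s-h)$ forces $\partial_sV$ to be constant on plateaus. Conversely, the integrand in Eq. (8) is nondecreasing in $u$, so $LV\in K$. Thus $LV-P_VLV$ is nondecreasing with mean zero on each plateau, which implies Eq. (9).

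Since $P_VLV\in K$, velocity differences between fixed quantiles never increase. In particular, Dirac masses never split.

For $W\in K$, write the increments of $V$ and $W$ as integrals of the positive measures $dV$ and $dW$. For $a\le b$ we have $\int_0^adu'\int_b^1du\,2(u-u')=a(1-b)(1+b-a)$. The same calculation with weight 1 gives $(W,V)$, so

$$(W,LV)-(W,V)=\iint\min(a,b)\,[1-\max(a,b)]\,|a-b|\;dW(a)\,dV(b)\ge0. \tag{16}$$

The energy $E=\|V\|^2$ obeys $\dot E=-2RE$, with $R=(V,LV)/\|V\|^2$. By Eq. (16), $R\ge1$, with equality exactly when $V$ takes two values. The closure of Ref. [7] corresponds to $R=1$.

*Scaling distribution.* Put $z=2u-1$ and $\nu=(1+z^2)/2$, and denote $z$-derivatives by primes. Then

$$LV=\nu V-\frac12\int_{-1}^1|z-y|\,V(y)\,dy . \tag{17}$$

The integral operator is compact, so the essential spectrum of $L$ is $[1/2,1]$. An eigenfunction with eigenvalue $\lambda>1$ is smooth. For smooth odd $V$, the function $h=(L-\lambda)V$ is odd and satisfies

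$$(\nu-\lambda)h''=[(\nu-\lambda)^2V']',\qquad h'(1)=V(1)+(1-\lambda)V'(1). \tag{18}$$

The first identity does not require $V$ to be odd. With $\lambda=(1+c^2)/2$, it shows that an eigenfunction has $V'\propto(c^2-z^2)^{-2}$. Being orthogonal to constants, it is a multiple of

$$V_*(z)=\frac{z}{2c^2(c^2-z^2)}+\frac{\operatorname{artanh}(z/c)}{2c^3}.$$

For this function $h$ is linear, with slope $[\operatorname{artanh}(1/c)-c]/(2c^3)$. Hence $L$ has exactly one eigenvalue above 1, and it is simple:

$$\lambda_*=\frac{1+c^2}{2}\simeq1.2196,\qquad c\tanh c=1 .$$

Since $V_*$ is increasing, $e^{-\lambda_*s}V_*$ solves Eq. (15). Setting $z=c\tanh\theta$, we obtain the scaling distribution, up to the choice of velocity unit:

$$\boxed{\ v=2\theta+\sinh2\theta,\qquad f_*(v)=\frac{c}{8\cosh^4\theta},\qquad|\theta|\le c .\ } \tag{19}$$

It has bounded support, in contrast with the power-law tails of the mean-field profile. We have also proved the bounds

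$$e^{-2\lambda_*s}\le E(s)/E(0)\le e^{-2s}, \tag{20}$$

which are attained by $f_*$ and by two-point distributions respectively.

*Every centred distribution other than a dilation of $f_*$ contains a Dirac mass after a finite time.* In particular, Eq. (19) is the only scaling distribution without such masses.

To see this, suppose that no plateau ever appears. Then $V=e^{-sL}V_0$, and $R(s)$ tends to the bottom of the support of the spectral measure of $V_0$. Because $R\ge1$, we must have $V_0=V_1+\alpha V_*$ with $LV_1=V_1$. If $V_1\neq0$, then $V_1=\lim e^sV(s)$ lies in $K$ and has $R=1$, so it takes two values. But on its plateaus $LV_1$ has the positive slope $2\int|V_1(u)-V_1(u')|\,du'$ in $u$. This contradicts $LV_1=V_1$, and so $V_0=\alpha V_*$.

*Two humps.* Symmetric distributions remain symmetric. For odd $V$ and $z\ge0$, Eq. (17) becomes

$$LV=\nu V+\int_0^1\min(z,y)\,V(y)\,dy . \tag{21}$$

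We write $M=\int_0^1V\,dz$ for the mean of $|v|$.

Take a standard Gaussian initial distribution, with density $\phi$. Its initial cooling rate is

$$R=\int_0^1\Big[\nu V_0^2+\Big(\int_z^1V_0\Big)^2\Big]dz=\frac23+\frac{\sqrt3}{\pi}\simeq1.218 .$$

We show that *its density stays smooth for $s<\pi/2$ and has at least two maxima for $6/5\le s<\pi/2$.*

Consider first the unconstrained solution $V=e^{-sL}V_0$. By Duhamel's formula and Eq. (21), it is smooth in $(-1,1)$ and satisfies $|V|\le|V_0|+C$ on bounded time intervals. For $z\ge0$,

$$\partial_sV'=-\nu V'-G,\qquad G=zV+\int_z^1V .$$

As long as $V\ge0$ on $[0,1)$, Eq. (21) gives $V\le e^{-\nu s}V_0$. Since $\nu$ increases with $z$, also $G\le e^{-\nu s}G_0$. At $v=V_0(z)$ we have $V_0'=1/[2\phi(v)]$ and

$$G_0=\int|v-w|\phi(w)\,dw\le\sqrt{2/\pi}\,(1+v^2/2)\le\frac2\pi V_0' .$$

Consequently $e^{\nu s}V'\ge(1-2s/\pi)V_0'$. The bound $|G|\le CV_0'$ makes $e^{\nu s}V'/V_0'$ Lipschitz in $s$, uniformly in $z$, so positivity propagates up to $s=\pi/2$. Until then $V$ is strictly increasing and is the true solution.

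Let $a_1=V'(0)$ and $a_3=V'''(0)$. Differentiating Eq. (21) gives

$$\dot a_1=-a_1/2-M,\qquad\dot a_3=-a_3/2-2a_1 .$$

Initially $a_1=1/M=\sqrt{\pi/2}$ and $a_3=a_1^3$. Equation (16) with $W=\operatorname{sgn}z$ gives $M(s)\le M(0)e^{-s}$. Integrating twice,

$$e^{s/2}a_3(s)\le\sqrt{\frac\pi2}\,\Big[\frac\pi2-2s+\frac8\pi\big(s-2+2e^{-s/2}\big)\Big]. \tag{22}$$

The bracket is convex in $s$. It is below $-0.07$ at $s=6/5$ and below $-0.3$ at $s=\pi/2$, so it is negative in between. The density $f=1/(2V')$ then has a strict local minimum at $v=0$. It is even and vanishes at infinity, so it has a maximum on each side.

*Two peaks.* For every initial distribution, $\tilde V=e^sV$ converges in $L^2$ to a function $V_\infty$ that takes at most two values.

Indeed, by Eq. (16), $\int\varphi(\tilde V)\,du$ is nonincreasing for each convex $\varphi$ with Lipschitz derivative. The choice $\varphi=[(|v|-a)^+]^2$ makes the squares of the monotone functions $\tilde V$ uniformly integrable, so the orbit is precompact. The limits of these integrals determine a unique limit point. The choice $\varphi=v^2$ shows that $(\tilde V,(L-1)\tilde V)$ is integrable in time. It therefore vanishes at $V_\infty$, and Eq. (16) gives the claim.

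The limit can be zero, as it is for $f_*$. We now exclude this for a class of symmetric distributions. For $0\le z\le1$ define

$$\ell(z)=\frac1M\int_0^zV,\qquad\sigma=z-\ell,\qquad\kappa=\int_0^1\sigma .$$

Here $M>0$ by Eq. (20), and $\sigma$ is concave and vanishes at both ends. *If initially $\ell\ge z^2$, then*

$$\int_0^1\Big|\frac VM-1\Big|\,dz=O(e^{-s/2}),\qquad E(s)\sim M_\infty^2\,e^{-2s}\quad\text{with }M_\infty>0. \tag{23}$$

Thus the law of $v/M$ tends exponentially to $(\delta_{-1}+\delta_1)/2$, and Haff's law holds with a nonzero amplitude. The hypothesis holds whenever $V_0$ is concave for $z>0$, and in particular for the uniform distribution used in Ref. [6].

To prove Eq. (23), integrate Eq. (21):

$$\int_0^zLV=M\Big[\nu\ell-z\int_0^z\ell+\frac{z^2}{2}\Big].$$

If $z>0$ is not interior to a plateau, Eq. (15) gives $\partial_s\int_0^zV=-\int_0^zLV+J$. Here $J\ge0$ is the integral of $LV$ over the positive half of the central plateau, if there is one. In particular $\dot M=-(1+\kappa)M+J$. Dropping the term $J(1-\ell)/M\ge0$ and rearranging, we find at such points

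$$\partial_s\ell\ge\frac12(\ell-z^2)+\ell\int_z^1\sigma+\sigma\int_0^z\ell . \tag{24}$$

We compare $\ell$ with the strictly convex function

$$\ell_\beta=\frac{(1+\beta)z^2}{1+\beta z},\qquad\dot\beta=\frac\beta2+\frac\kappa6,\qquad\beta(0)=0 .$$

Direct differentiation gives

$$\partial_s\ell_\beta\le\frac12(\ell_\beta-z^2)+\frac\kappa6z^2(1-z).$$

Let $\Delta=\max_z(\ell_\beta-\ell)\ge0$, a locally Lipschitz function of time with $\Delta(0)=0$. If $\Delta>0$, the maximum is attained in $(0,1)$. It cannot be attained inside a plateau, where $\ell$ is affine, so Eq. (24) applies there.

Concavity gives $\sigma\ge\kappa z(1-z)$. We also have $\ell\ge z^2-\Delta$, $\sigma\le1$ and $\kappa\le1/2$. The last two terms of Eq. (24) are therefore at least

$$\frac\kappa6z^2(1-z)(1+z)-\frac32\Delta .$$

Hence $\dot\Delta\le2\Delta$ almost everywhere, and $\Delta\equiv0$.

It follows that $\sigma\le z(1-z)/(1+\beta z)\le1/\beta$. If $\kappa(0)=0$, the distribution already has two peaks and Eq. (23) is immediate. Otherwise $\beta\ge Ce^{s/2}$ for $s\ge1$, with $C>0$. The integral in Eq. (23) equals $2\max\sigma$, which proves the first statement. Finally $\kappa$ is integrable in time, so $e^sM\ge M(0)\exp(-\int_0^\infty\kappa\,ds)>0$. Thus $V_\infty=M_\infty\operatorname{sgn}z$ with $M_\infty>0$, which proves the second.

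## VI. Conclusions

We have derived the quasi-elastic kinetic equation of the constrained lattice gas from its microscopic dynamics, with the correlations included exactly. This extends the exact description of Ref. [1] from the mean-field model to the correlated one, and removes the closure assumption of Ref. [7] for the initial states (3).

The result accounts for the resemblance between the lattice gas and hard rods. Although the clocks do not depend on the velocities, sorting makes particles of distant rank collide more often. This imitates the factor $|v-w|$ of the hard-rod equation and produces the two humps. It also raises the cooling rate above the molecular-chaos value, by at most about 22 per cent.

Our results have three limitations. Equation (11) comes with no rate of convergence in $\epsilon$. The statements for large $s$ take $\epsilon\to0$ first, so they do not describe the late coarsening stage at fixed $r$. For Gaussian initial data we have proved the appearance of two humps and then of Dirac masses, but not that the limit $V_\infty$ is nonzero.
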